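\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dimP}{\dim_{\mathrm P}}

\begin{document}

\title[A Continuum Beck-type Formula for $k$-planes]{A Continuum Beck-type Formula for $k$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 28A78}

\begin{abstract}
We prove a continuum Beck-type theorem for $k$-planes with no non-concentration hypothesis. The dimension of the set of $k$-planes spanned by a Borel set in $\R^n$ is bounded below and above by the same expression, evaluated with Hausdorff and with packing dimension respectively. One consequence is a continuum version of Lund's product formula, which contains the hyperplane theorem of Bright, Ortiz and Zakharov. We also show that a non-concentrated set of dimension greater than one spans a set of hyperplanes of positive measure.
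\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $X\subset\R^n$ and $1\le k\le n-1$, let $\cP^k(X)$ be the set of affine $k$-planes that contain $k+1$ affinely independent points of $X$. Beck \cite{Beck} showed in 1983 that a set of $N$ points spans about $N^n$ hyperplanes unless one hyperplane contains a fixed proportion of the points. Do \cite{Do} and Lund \cite{Lund} identified the true obstruction, namely a union of flats whose dimensions have a small sum. Lund also counted the flats spanned by a set that is concentrated on such a union. Let $g_j$ be the largest number of points of $X$ that can be covered by flats of positive dimension whose dimensions add up to at most $j$. Then
\begin{equation}\label{eq:lund}
|\cP^k(X)|\sim_k\prod_{j=0}^k(N-g_j),
\end{equation}
provided that $N-g_k$ exceeds a constant depending on $k$.

In the continuum problem $X$ is a Borel set, and cardinality is replaced by Hausdorff dimension, written $\dim$. The analog of Beck's theorem for lines is due to Orponen, Shmerkin and Wang \cite{OSW} in the plane and to Ren \cite{Ren} in $\R^n$. Bright and Marshall \cite{BM} treated lines spanned by concentrated sets. The closest work to ours is that of Bright, Ortiz and Zakharov \cite{BOZ}. They call $X$ \emph{non-concentrated}, or $\mathbf{NC}$, if removing finitely many flats $F_i$ with $\sum\dim F_i\le n-1$ never lowers the dimension of $X$. Their main theorem is that a Borel $\mathbf{NC}$ set satisfies
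\begin{equation}\label{eq:boz}
\dim\cP^{n-1}(X)\ge n\min\{\dim X,1\}.
\end{equation}
In their terminology, a measure carried by a flat $V$ is \emph{irreducible in $V$} if it vanishes on all proper subflats of $V$. For general $k$ they prove $\dim\cP^k(X)\ge(k+1)\min\{s,n-k\}$ when $X$ supports an $s$-Frostman measure that is irreducible in the whole of $\R^n$ \cite[Theorem 4.1]{BOZ}.

In this paper we treat every Borel set and every $k$. The answer is expressed through the amount of dimension that $X$ places on each flat.

\begin{definition}\label{def:beta}
A flat $V\subset\R^n$ is a \emph{carrier} of $X$ if $X\cap V$ cannot be covered by countably many proper subflats of $V$. In particular, each point of $X$ is a carrier. For a carrier $V$ put
\[
s_X(V)=\inf\dim\Big((X\cap V)\setminus\bigcup_iF_i\Big),
\]
where the infimum runs over countable families of proper subflats $F_i$ of $V$. Define
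\[
\beta_k(X)=\sup\sum_{j=0}^k\min\big\{s_X(V_j),\ \dim V_j-\dim(V_j\cap W)\big\}.
\]
The supremum runs over carriers $V_0,\dots,V_k$, with repetitions allowed, and over $k$-planes $W$ spanned by points $x_0\in V_0,\dots,x_k\in V_k$. Using the packing dimension $\dimP$ in place of Hausdorff dimension gives $s^{\mathrm P}_X(V)$ and $\beta^{\mathrm P}_k(X)$.
\end{definition}

The points $x_j$ need not lie in $X$. Once the numbers $s_X(V)$ are known, $\beta_k(X)$ is therefore determined by linear algebra. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $1\le k\le n-1$, and let $X\subset\R^n$ be a Borel set with $\cP^k(X)\neq\emptyset$. Then
\[
\beta_k(X)\le\dim\cP^k(X)\le\dimP\cP^k(X)\le\beta_k^{\mathrm P}(X).
\]
\end{theorem}

Packing dimension cannot be dropped from the upper bound, since a planar set of Hausdorff dimension zero can span a family of lines of positive dimension \cite[Section 1.1]{BM}. When the two dimensions agree on the pieces of $X$, we get an exact formula.

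\begin{corollary}\label{cor:exact}
Let $X=\bigcup_aX_a$ be a countable union of Borel sets, with $\cP^k(X)\ne\emptyset$. Suppose that $X_a$ lies in a flat $V_a$ and carries a measure of dimension $s_a=\dimP X_a$ that is irreducible in $V_a$. Then
\[
\dim\cP^k(X)=\beta_k(X)=\sup\sum_{j=0}^k\min\big\{s_{a_j},\ \dim V_{a_j}-\dim(V_{a_j}\cap W)\big\},
\]
where the supremum runs over indices $a_0,\dots,a_k$ and $k$-planes $W$ spanned by points $x_j\in V_{a_j}$.
\end{corollary}

Products of Cantor sets or intervals realize any countable list of flats $V_a$ and numbers $0\le s_a\le\dim V_a$. So the lower bound in Theorem \ref{thm:main} is attained for every such arrangement and every choice of dimensions. For example, sets of this kind of dimensions $a,b,c\in(0,1]$ on three pairwise skew lines in $\R^3$ span a family of planes of dimension $a+b+c$. Their union is $\mathbf{NC}$ only if $a=b=c$, and applying \eqref{eq:boz} to a subset gives only $3\min\{a,b,c\}$. As a second example, such sets of dimension $s\in[1,2]$ on two $2$-planes that span $\R^5$ give $\dim\cP^2(X)=2+s$.

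Under a mild hypothesis, $\beta_k(X)$ can be computed by removing flats from $X$, as in \eqref{eq:lund}. For integers $m\ge1$ and $j\ge0$ let
\[
d^m_j(X)=\inf\Big\{\dim\Big(X\setminus\bigcup_{i=1}^rF_i\Big):\ \dim F_i\ge m,\ \ \sum_{i=1}^r(\dim F_i-m+1)\le j\Big\}.
\]
Here the $F_i$ are flats, $r\ge0$, and $\dim\emptyset=0$. Thus $\dim X=d_0^m(X)\ge d_1^m(X)\ge\cdots$.

\begin{theorem}\label{thm:lund}
Let $1\le k\le n-1$ and $1\le m\le n-k$. If $X\subset\R^n$ is Borel and $d^m_k(X)>m-1$, then
\[
\dim\cP^k(X)\ge\beta_k(X)\ge\sum_{j=0}^k\min\{d_j^m(X),m\}.
\]
If moreover $\min\{\dim X,n-k\}\le m$, then the second inequality is an equality.
\end{theorem}

The case $m=1$ is the continuum form of \eqref{eq:lund}. For hyperplanes it says that
\[
\dim\cP^{n-1}(X)\ge\sum_{j=0}^{n-1}\min\{d^1_j(X),1\}\qquad\text{whenever }d^1_{n-1}(X)>0.
\]
A set of positive dimension is $\mathbf{NC}$ exactly when $d^1_0(X)=\dots=d^1_{n-1}(X)$, and then we recover \eqref{eq:boz}. For $n=2$ we recover the planar theorem of \cite{BM}. The cases $m\ge2$ have no counterpart in \eqref{eq:lund}. They show that if $m-1<\dim X\le m$, then the right non-concentration condition for the bound $\dim\cP^k(X)\ge(k+1)\dim X$ is $d_k^m(X)=\dim X$. For $k=1$ this is the condition of \cite[Corollary 1.5]{Ren}.

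Our last result strengthens the conclusion of \eqref{eq:boz} under its own hypothesis.

\begin{theorem}\label{thm:measure}
Let $1\le k\le n-1$ and $m=n-k$. If $X\subset\R^n$ is Borel and $d_k^m(X)>m$, then $\cP^k(X)$ has positive measure in the affine Grassmannian $\cA(n,k)$. In particular, a Borel $\mathbf{NC}$ set with $\dim X>1$ spans a set of hyperplanes of positive measure.
\end{theorem}

The inequality $d_k^m(X)>m$ must be strict. To see this, take sets $X_1,X_2,\dots$ as in Corollary \ref{cor:exact}, with $V_a=\R^n$ and with $s_a$ strictly increasing to $m$. Their union has $d^m_k(X)=m$, while $\cP^k(X)$ is a countable union of sets of dimension less than $(k+1)m=\dim\cA(n,k)$. For $k=1$, Theorem \ref{thm:measure} is a consequence of the classical slicing theorem \cite[Chapter 10]{Mattila}; the cases of interest are $k\ge2$.

\subsection{Input from projection theory}

We use two deep results on the radial projection $\pi_x$ from a point $x$. They are stated here for Borel probability measures on the projective space $\PP^d$, where $d\ge2$. Appendix \ref{app} derives these statements from the original ones.

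\begin{theorem}[Ren \cite{Ren}]\label{thm:ren}
Suppose that $\mu$ and $\nu$ vanish on all hyperplanes of $\PP^d$, and that $0<t\le\min\{\dim\mu,\dim\nu,d-1\}$. Then $\dim\pi_x\nu\ge t$ for $\mu$-almost every $x$.
\end{theorem}

\begin{theorem}[Orponen \cite{Orponen}]\label{thm:orponen}
Suppose that $\dim\mu>d-1$ and $\dim\nu>d-1$. Then $\pi_x\nu\ll\cH^{d-1}$ for $\mu$-almost every $x$.
\end{theorem}

Theorem \ref{thm:ren} extends the planar work of Orponen, Shmerkin and Wang \cite{OSW}. It preserves the dimension of $\nu$ only up to the dimension of the measure $\mu$ of centers; see \cite{CS} for what is known in the plane when $\mu$ is smaller. This limitation is the main obstacle to Theorem \ref{thm:main}, where the pieces of $X$ have unrelated dimensions.

\subsection{Overview of the proof}

As in \cite{BOZ}, we place irreducible measures $\mu_0,\dots,\mu_k$ on $X$, carried by flats $V_0,\dots,V_k$, and study the span $W$ of independent samples $x_j\sim\mu_j$. Let $c_j$ be the typical codimension of $V_j\cap W$ in $V_j$, and let $t_j=\min\{\dim\mu_j,c_j\}$. We would like the $\delta$-neighborhood of $W$ to have $\mu_j$-measure at most about $\delta^{t_j}$ for each $j$. The law of $W$ then has dimension at least $\sum t_j$.

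For an arbitrary tuple this is false. Let $\mu_0$ and $\mu_1$ live on a line $L\subset\R^3$. Let $\mu_2$ be a two-dimensional measure, irreducible in $\R^3$, that lives on a zero-dimensional family of planes through $L$. Then $t_2=1$, but the law of $W$ has dimension zero. We get around such examples in two steps.

\textbf{Step 1.} If $t_j\ge t$ for all $j$, we prove the desired estimate with the common exponent $t$. We call this the \emph{balanced case}. We project from one sample at a time, as in the irreducible case of \cite{BOZ}. The condition $c_j\ge t$ guarantees that the projected flats always have enough room.

\textbf{Step 2.} We choose the tuple so as to maximize $\sum t_j$. An exchange argument then shows that $V_i\cap W$ lies in the span of those $x_j$ with $t_j\ge t_i$. The samples with smaller exponents are thus irrelevant to $\mu_i$, and the others form a balanced tuple with $t=t_i$. This is the main new step. It is modeled on the exchange property of a maximum-weight basis of a matroid.

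The proof does not rely on \eqref{eq:boz}, so it also gives a shorter route to that inequality.

\subsection{Paper outline}

Section \ref{sec:pieces} constructs irreducible measures on carriers. Section \ref{sec:thin} develops an almost everywhere version of the thin planes of \cite{BOZ}, and Section \ref{sec:general} contains the linear algebra. Step 2 is carried out in Section \ref{sec:reduction} and Step 1 in Section \ref{sec:balanced}. Section \ref{sec:upper} proves the upper bound and Corollary \ref{cor:exact}. Theorems \ref{thm:lund} and \ref{thm:measure} are proved in Section \ref{sec:nc}.

\subsection{Notation}

Measures are Borel probability measures, except that restrictions $\mu|_A$ are not normalized. A measure is \emph{on $X$} if $\mu(X)=1$. We put $\dim\mu=\inf\{\dim A:\mu(A)>0\}$. A measure is \emph{$s$-Frostman} if $\mu(B(x,r))\le Cr^s$ for some $C$ and all balls; it then has $\dim\mu\ge s$.

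From Section \ref{sec:thin} on, we work in the projective space $\PP(E)$ of a Euclidean space $E$. The embedding $x\mapsto[x:1]$ sends $\R^n$ into $\PP(\R^{n+1})$. It identifies a flat with a linear subspace of $\R^{n+1}$, and $\cA(n,k)$ with an open subset of a Grassmannian. These identifications are locally bi-Lipschitz. We write $\rk$ for linear dimension, so a flat $V$ has $\rk V=\dim V+1$. For subspaces $V,W\subset E$ let
\[
c(V,W)=\rk V-\rk(V\cap W)=\rk(V+W)-\rk W.
\]
This quantity is nondecreasing in $V$ and nonincreasing in $W$. For affine flats that meet, it equals $\dim V-\dim(V\cap W)$.

A point of $\PP(E)$ is regarded as a line or as a unit vector on that line. A subspace $V$ is identified with $\PP(V)$. Let $d(y,Z)$ be the distance from the unit vector $y$ to the subspace $Z$, and let $Z(\delta)=\{y:d(y,Z)\le\delta\}$. On pairs of points, $d$ is the usual sine metric. We write $\pi_Z$ both for the orthogonal projection onto $Z^\perp$ and for the induced map $\PP(E)\setminus Z\to\PP(Z^\perp)$. For $x,y\notin Z$ and $Z\subset W$ we have
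\begin{gather}
d(y,Z+x)=d(y,Z)\,d(\pi_Zy,\pi_Zx),\label{eq:dist}\\
\pi_W=\pi_{\pi_ZW}\circ\pi_Z.\label{eq:compose}
\end{gather}

\section{Carriers and irreducible pieces}\label{sec:pieces}

Every measure $\mu$ has an \emph{irreducible piece}: take a flat $V$ of least dimension with $\mu(V)>0$, and normalize $\mu|_V$. This observation is from \cite[Section 2]{BOZ}. If a measure $\mu$ on $X$ is irreducible in $V$, then it vanishes on every countable union of proper subflats. Hence $V$ is a carrier and $s_X(V)\ge\dim\mu$. The following version of Frostman's lemma is the converse.

\begin{lemma}\label{lem:frostman}
Let $V$ be a carrier of a Borel set $X\subset\R^n$, and let $s=0$ or $0<s<s_X(V)$. Then there is an $s$-Frostman measure on $X$ that is irreducible in $V$.
\end{lemma}

\begin{proof}
We may assume that $X\subset V$. For $C\in\N$, let $M_C$ be the set of measures on $X$ with $\mu(B(x,r))\le Cr^s$ for all open balls. Following \cite{BOZ}, call a flat \emph{large} if some member of $\bigcup_CM_C$ is irreducible in it. Every large flat lies in $V$, and is contained in a large flat that is maximal under inclusion.

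\begin{claim}\label{claim:countable}
There are only countably many maximal large flats.
\end{claim}

Assume the claim, and suppose that $V$ is not large. Then the maximal large flats $F_i$ are proper subflats of $V$. So $X\setminus\bigcup F_i$ is a nonempty Borel set of dimension at least $s_X(V)$. It carries an $s$-Frostman measure, by Frostman's lemma if $s>0$ and trivially if $s=0$. An irreducible piece of this measure yields a large flat that lies in no $F_i$. This contradiction proves the lemma.

It remains to prove Claim \ref{claim:countable}. Suppose that it fails, and let $q$ be the greatest dimension in which there are uncountably many maximal large flats. Let $\mathcal F$ be the countable family of maximal large flats of dimension greater than $q$. Let $N_C$ consist of those $\mu\in M_C$ that are irreducible in some $q$-flat $V_\mu$ and vanish on every member of $\mathcal F$. The flats $V_\mu$ with $\mu\in\bigcup_CN_C$ are exactly the maximal large $q$-flats. Fix $C$ so that $\{V_\mu:\mu\in N_C\}$ is uncountable.

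A measure is irreducible in some $q$-flat if and only if $q+1$ independent samples are almost surely affinely independent and $q+2$ samples are almost surely affinely dependent. In that case $V_\mu$ is almost surely the span of $q+1$ samples. For a Borel set $A$, the map $\mu\mapsto\mu^{\otimes l}(A)$ is Borel on the Polish space of probability measures. The Frostman condition with constant $C$ is closed. Hence $N_C$ is a Borel set and $\mu\mapsto V_\mu$ is a Borel map. Its image is an uncountable analytic set, so it contains a Cantor set and carries a measure without atoms. Lift this measure by the Jankov--von Neumann selection theorem; see \cite[Theorems 18.1, 21.10 and 29.1]{Kechris} for these facts. We obtain a probability measure $\Lambda$ on $N_C$ under which the law of $V_\mu$ has no atoms.

Let $F$ be a flat of least dimension with $\Lambda\{\mu:V_\mu\subset F\}>0$, and condition $\Lambda$ on this event. Since there are no atoms, $\dim F>q$. The average $\bar\mu=\int\mu\,d\Lambda(\mu)$ belongs to $M_C$ and is carried by $F$. Let $F'$ be a proper subflat of $F$. For $\Lambda$-almost every $\mu$ we have $V_\mu\not\subset F'$, and hence $\mu(F')=0$. Thus $\bar\mu$ is irreducible in $F$. So $F$ is a large flat that properly contains a maximal large flat, which is absurd.
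\end{proof}

For the upper bound we need a decomposition of the set itself.

\begin{lemma}\label{lem:cover}
Every set $X\subset\R^n$ is a countable union of sets $X_a\subset V_a$, where $V_a$ is a carrier of $X$ and $\dimP X_a= s_X^{\mathrm P}(V_a)$.
\end{lemma}

\begin{proof}
We show by induction on $\dim V$ that $X\cap V$ is such a union for every flat $V$. This is clear for points. If $V$ is not a carrier, cover $X\cap V$ by countably many proper subflats and use the inductive hypothesis. If $V$ is a carrier, the infimum defining $s^{\mathrm P}_X(V)$ is attained by some family $(F_i)$, because a countable union of countable families is countable. Take $(X\cap V)\setminus\bigcup F_i$ as one piece, and apply the inductive hypothesis to each $F_i$.
\end{proof}

\section{\texorpdfstring{Thin $k$-planes with unequal exponents}{Thin k-planes with unequal exponents}}\label{sec:thin}

The thin $k$-planes of \cite{BOZ} generalize the thin tubes of \cite{SW,OSW}. We use a variant that gives each measure its own exponent and keeps no track of constants.

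Let $\nu$ be a finite measure on $\PP(E)$ and let $\sigma\ge0$. The density theorem \cite[Theorem 6.9]{Mattila} gives
\begin{equation}\label{eq:density}
\nu\ll\cH^\sigma\quad\Longleftrightarrow\quad\sup_{\delta>0}\delta^{-\sigma}\nu(B(u,\delta))<\infty\ \text{ for $\nu$-almost every }u.
\end{equation}
Both sides hold trivially when $\sigma=0$. For $t>0$, we have $\dim\nu\ge t$ if and only if $\nu\ll\cH^\sigma$ for all $0\le\sigma<t$.

Let $(\mu_j)_{j\in J}$ be a finite tuple of measures on $\PP(E)$. The words ``almost every'' and ``almost surely'' refer to the product of the relevant $\mu_j$. For $x=(x_j)_{j\in J}$ and $I\subset J$, let $W_I=W_I(x)$ be the linear span of $x_I=(x_j)_{j\in I}$. Put $W=W_J$ and $W^i=W_{J\setminus\{i\}}$.

\begin{definition}
The tuple $(\mu_j)_{j\in J}$ is in \emph{general position} if the points $x_j$ are almost surely linearly independent. Such a tuple is \emph{$\sigma$-thin at $i$} if
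\[
\pi_{W^i}\mu_i\ll\cH^\sigma\qquad\text{for almost every }(x_j)_{j\ne i}.
\]
\end{definition}

The projected measure is defined because $\mu_i(W^i)=0$ almost surely. By \eqref{eq:density}, thinness at $i$ means that the Borel function
\[
K_i^\sigma(x)=\sup_{\delta>0}\delta^{-\sigma}\,(\pi_{W^i}\mu_i)\big(B(\pi_{W^i}x_i,\delta)\big)
\]
is finite almost everywhere. The same description shows that $\pi_{W^i}\mu_i\ll\cH^\sigma$ is a Borel condition on $(x_j)_{j\ne i}$. Fubini's theorem and \eqref{eq:compose} therefore give the following.

\begin{lemma}\label{lem:fubini}
Let $(\mu_j)_{j\in J}$ be in general position, and let $I\subset J\setminus\{i\}$. For almost every $x_I$, the tuple $(\pi_{W_I}\mu_j)_{j\in J\setminus I}$ is in general position. It is $\sigma$-thin at $i$ for almost every $x_I$ if and only if the original tuple is $\sigma$-thin at $i$. \qed
\end{lemma}

A \emph{box} is a product $Q=\prod_jB_j$ of closed balls for which there is $\kappa\in(0,1]$ with $d(x_j,W^j(x))\ge\kappa$ for all $x\in Q$ and $j\in J$. Countably many boxes cover all linearly independent tuples. If $x\in Q$ and $y\in B_i$, then $d(y,W^i(x))\ge\kappa$. So \eqref{eq:dist} gives
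\begin{equation}\label{eq:plate}
\mu_i\big(B_i\cap W(x)(\delta)\big)\le K^\sigma_i(x)\,(\delta/\kappa)^\sigma\qquad(x\in Q,\ \delta>0).
\end{equation}
The next lemma is the analog of \cite[Lemma 3.4]{BOZ}.

\begin{lemma}\label{lem:product}
If $(\mu_j)_{j\in J}$ is $\sigma_j$-thin at $j$ for every $j$, then the law of $W$ is absolutely continuous with respect to $\cH^{\sigma}$ on the Grassmannian, where $\sigma=\sum_j\sigma_j$. In particular, if $|J|=k+1$ and all the $\mu_j$ are measures on $X\subset\R^n$, then $\cH^\sigma(\cP^k(X))>0$.
\end{lemma}

\begin{proof}
Use the metric $\|\pi_W-\pi_{W'}\|$ on the Grassmannian. Almost every $x$ lies in one of countably many sets
\[
G=\{x\in Q:K_j^{\sigma_j}(x)\le K\text{ for all }j\},
\]
where $Q$ is a box and $K\in\N$. Let $A$ be a Borel subset of the Grassmannian of diameter at most $\delta$. Suppose that $W(x)\in A$ for some $x\in G$. Every $x'\in G$ with $W(x')\in A$ then satisfies $x'_j\in B_j\cap W(x)(\delta)$ for all $j$. By \eqref{eq:plate}, the set of these $x'$ has measure at most $K^{|J|}(\delta/\kappa)^\sigma$. So the image under $W$ of the product measure restricted to $G$ vanishes on $\cH^\sigma$-null sets. Now take the union over $G$.
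\end{proof}

To check thinness at $i$, one may discard the samples that do not affect how $W$ cuts the flat carrying $\mu_i$.

\begin{lemma}\label{lem:local}
Let $(\mu_j)_{j\in J}$ be in general position, and let $i\in I\subset J$. Suppose that $\mu_i$ is carried by a subspace $V$ with $V\cap W\subset W_I$ almost surely. If $(\mu_j)_{j\in I}$ is $\sigma$-thin at $i$, then so is $(\mu_j)_{j\in J}$.
\end{lemma}

\begin{proof}
By linear independence, almost surely
\[
V\cap W^i=V\cap W_I\cap W^i=V\cap W_{I\setminus\{i\}}.
\]
So the linear maps $\pi_{W^i}|_V$ and $\pi_{W_{I\setminus\{i\}}}|_V$ have the same kernel, and they differ by a linear isomorphism between their images. The two projections of $\mu_i$ therefore differ by a bi-Lipschitz map.
\end{proof}

The last lemma of this section transfers thinness to one remaining index. It is an instance of Kaufman's energy argument \cite{Kaufman}. Related ways of exchanging the roles of measures appear in \cite{Liu} and \cite[Section 7.4]{BOZ}.

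\begin{lemma}\label{lem:transfer}
Let $k\ge1$ and $\sigma>0$. Suppose that $(\mu_0,\dots,\mu_k)$ is $\sigma$-thin at $1,\dots,k$, and that $\dim\mu_0>\sigma$. Then the tuple is $\sigma'$-thin at $0$ for all $0\le\sigma'<\sigma$. If $\sigma=\rk E-k-1$, then it is also $\sigma$-thin at $0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:density} to $\mu_0$ with an exponent between $\sigma$ and $\dim\mu_0$. It shows that, up to a $\mu_0$-null set, $\PP(E)$ is a countable union of Borel sets $A$ with
\[
\int_A\int_A d(y,y')^{-\sigma}\,d\mu_0(y)\,d\mu_0(y')<\infty.
\]
So almost every $x$ lies in one of countably many sets
\[
G=\{x\in Q:\ x_0\in A,\ K_j^\sigma(x)\le K\text{ for }1\le j\le k\}.
\]
Fix one of them; implicit constants may depend on it. For $z=(x_1,\dots,x_k)$ with span $Z$, let $\nu_z$ be the image under $\pi_Z$ of the restriction of $\mu_0$ to $\{y:(y,z)\in G\}$. It suffices to prove the required absolute continuity for almost every $\nu_z$. Write $\rho=\mu_1\times\dots\times\mu_k$.

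Fix $\delta>0$ and distinct $y,y'\in A$, and put $r=d(y,y')$. Let $S$ be the set of $z$ such that $(y,z)\in G$ and $d(y',Z+y)\le\delta$. We claim that
\begin{equation}\label{eq:transversal}
\rho(S)\lesssim(\delta/r)^\sigma.
\end{equation}
We may assume that $\eta:=2k\delta/r$ is less than $\kappa$; in particular $\delta<r/2$. For $z\in S$ write
\[
y'=ay+\sum_{j=1}^ka_jx_j+e,\qquad|e|\le\delta.
\]
Since $|y'-ay|\ge r$, some $j$ has $|a_j|\ge r/(2k)$. Solving for $x_j$ gives
\begin{equation}\label{eq:Sj}
d(x_j,Y+y')\le\eta,\qquad\text{where }Y=W^j(y,z).
\end{equation}
Let $S_j$ be the set of $z\in S$ that satisfy \eqref{eq:Sj}, so that $S=\bigcup_jS_j$.

Fix all coordinates of $z$ other than the $j$th. This fixes $Y$. Suppose that $x_j$ and $x_j'$ both complete these coordinates to elements of $S_j$. Both points lie at distance at least $\kappa>\eta$ from $Y$, so $y'\notin Y$. By \eqref{eq:dist}, both $\pi_Yx_j$ and $\pi_Yx_j'$ lie within $\eta/\kappa$ of $\pi_Yy'$. Using \eqref{eq:dist} again, $d(x_j',Y+x_j)\le2\eta/\kappa$. Now \eqref{eq:plate} shows that this section of $S_j$ has $\mu_j$-measure at most $K(2\eta/\kappa^2)^\sigma$. Integrating and summing over $j$ proves \eqref{eq:transversal}.

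By \eqref{eq:dist}, $d(y',Z+y)\le d(\pi_Zy',\pi_Zy)$. Integrating \eqref{eq:transversal} over $A\times A$ therefore gives
\begin{equation}\label{eq:L2}
\iint\nu_z(B(u,\delta))\,d\nu_z(u)\,d\rho(z)\lesssim\delta^\sigma.
\end{equation}
If $\sigma'<\sigma$, multiply \eqref{eq:L2} by $\delta^{-\sigma'}$ and sum over dyadic $\delta\le1$. By \eqref{eq:density}, $\nu_z\ll\cH^{\sigma'}$ for almost every $z$.

If $\sigma=\rk E-k-1$, then $\nu_z$ lives on the $\sigma$-dimensional manifold $\PP(Z^\perp)$. By Fatou's lemma and \eqref{eq:L2}, for almost every $z$ we have $\liminf_{\delta\to0}\delta^{-\sigma}\nu_z(B(u,\delta))<\infty$ at $\nu_z$-almost every $u$. This implies $\nu_z\ll\cH^\sigma$, by \cite[Theorem 2.12]{Mattila} applied in charts.
\end{proof}

\section{Measures in general position}\label{sec:general}

In this section $\mu_j$ is irreducible in a subspace $V_j\subset E$ for each $j\in J$, and $V_I=\sum_{j\in I}V_j$. The first lemma takes the place of the stable position of \cite[Section 5]{BOZ}.

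\begin{lemma}\label{lem:generic}
Suppose that there are linearly independent points $v_j\in V_j$, $j\in J$. Then $(\mu_j)_{j\in J}$ is in general position. For each $i$, the number $c(V_i,W(x))$ is almost surely equal to a constant $c_i$, and $c_i\ge c(V_i,W(v))$.
\end{lemma}

\begin{proof}
A nonzero multilinear map on a product of some of the $V_j$ is nonzero almost everywhere. Indeed, the values of the first variable for which the map vanishes identically in the others form a proper subspace, which is a null set, and we may induct on the number of variables.

Let $F$ be a subspace, and let $w\in\prod_jV_j$ maximize $\rk(F+W(w))$. Choose $I\subset J$ so that $(\pi_Fw_j)_{j\in I}$ is a basis of $\pi_FW(w)$. The multilinear map $\bigwedge_{j\in I}\pi_Fx_j$ is nonzero, so $\rk(F+W(x))$ takes its maximal value almost surely. Apply this with $F=\{0\}$ and with $F=V_i$.
\end{proof}

We call the $c_i$ the \emph{codimensions} of the tuple. They can only increase on passing to a subtuple.

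The rest of this section is used only in Section \ref{sec:nc}. The arguments are standard in the theory of Dilworth truncations; compare \cite{Lovasz}.

\begin{definition}
The family $(V_j)_{j\in J}$ has \emph{surplus $m$} if $\rk V_I\ge|I|+m$ for every nonempty $I\subset J$. A nonempty set $I$ for which equality holds is \emph{tight}.
\end{definition}

\begin{lemma}\label{lem:rado}
If $(V_j)_{j\in J}$ has surplus $m\ge1$, then $(\mu_j)_{j\in J}$ is in general position and $c_i\ge m$ for every $i$.
\end{lemma}

\begin{proof}
By Rado's theorem \cite{Rado}, one can choose linearly independent vectors, one from each subspace in a finite list, provided that any $l$ members of the list span a space of rank at least $l$. This applies to the list $(V_j)_{j\in J}$ with $m$ further copies of $V_i$. We obtain independent points $v_j\in V_j$ with $c(V_i,W(v))\ge m$. Now use Lemma \ref{lem:generic}.
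\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $(V_j)_{j\in J}$ has surplus $m$. Let $I_1,\dots,I_r$ be its maximal tight sets, where $r\ge0$, and put $F_a=V_{I_a}$. Then $\rk F_a\ge m+1$ and $\sum_a(\rk F_a-m)\le|J|$. If a subspace $V$ has rank at least $m+1$ and lies in no $F_a$, then the family obtained by appending $V$ has surplus $m$.
\end{lemma}

\begin{proof}
If two tight sets $I,I'$ intersect, then
\[
\rk V_{I\cup I'}\le\rk V_I+\rk V_{I'}-\rk V_{I\cap I'}\le|I\cup I'|+m,
\]
so their union is tight. Hence the $I_a$ are disjoint. Since $\rk F_a-m=|I_a|$, the first assertion follows.

For the second we need $\rk(V_I+V)\ge|I|+1+m$ for all $I\subset J$. This is immediate if $I$ is empty or not tight. If $I$ is tight, then $V_I$ lies in some $F_a$. So $V\not\subset V_I$, and adding $V$ raises the rank.
\end{proof}

\section{\texorpdfstring{Reducing the lower bound in Theorem \ref{thm:main} to the balanced case}{Reducing the lower bound to the balanced case}}\label{sec:reduction}

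The following statement is proved in Section \ref{sec:balanced}.

\begin{theorem}[Balanced case]\label{thm:balanced}
Let $(\mu_j)_{j\in J}$ be in general position, with $\mu_j$ irreducible in $V_j$ and with codimensions $c_j$. Suppose that $\min\{\dim\mu_j,c_j\}\ge t>0$ for all $j$. Then the tuple is $\sigma$-thin at every index for all $0\le\sigma<t$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:balanced} implies $\dim\cP^k(X)\ge\beta_k(X)$]
Let $\varepsilon>0$. Choose carriers $U_0,\dots,U_k$ and a $k$-plane for which the sum in Definition \ref{def:beta} exceeds $\beta_k(X)-\varepsilon$. For each $j$, Lemma \ref{lem:frostman} gives a measure on $X$ that is irreducible in $U_j$ and has dimension at least $s_X(U_j)-\varepsilon$. Let $\mathcal M$ be the finite set of these measures. For $\mu\in\mathcal M$, let $V_\mu\subset\R^{n+1}$ be the subspace in which $\mu$ is irreducible.

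A \emph{configuration} is a list $(\mu_j,v_j)_{j=0}^k$ in which $\mu_j\in\mathcal M$, with repetitions allowed, and the points $v_j\in V_{\mu_j}$ are linearly independent. Its \emph{weight} is
\[
\sum_{j=0}^k\min\big\{\dim\mu_j,\ c(V_{\mu_j},W(v))\big\}.
\]
The weight takes finitely many values, so it has a maximum $w$. By construction,
\[
w\ge\beta_k(X)-(k+2)\varepsilon.
\]
Fix a configuration of weight $w$, and write $V_j=V_{\mu_j}$. By Lemma \ref{lem:generic}, the tuple $(\mu_j)$ is in general position. Let $c_j$ be its codimensions, and put $t_j=\min\{\dim\mu_j,c_j\}$. For almost every $x$, the list $(\mu_j,x_j)$ is a configuration whose weight has $j$th term $t_j$. Lemma \ref{lem:generic} gives $\sum t_j\ge w$, and hence $\sum t_j=w$.

\begin{claim}[Exchange]\label{claim:exchange}
Fix $i$, and let $I=\{j:t_j\ge t_i\}$. Then $V_i\cap W\subset W_I$ almost surely.
\end{claim}

To prove the claim, take $x$ as above and suppose that some $v\in V_i\cap W$ lies outside $W_I$. Then the expansion of $v$ in the basis $x_0,\dots,x_k$ has a nonzero coefficient at some $j\notin I$. Replace the pair $(\mu_j,x_j)$ by $(\mu_i,v)$. The new points form another basis of the same space $W$. So we have a new configuration, and every term of the weight other than the $j$th is unchanged. The $j$th term rises from $t_j$ to $t_i$. This contradicts the maximality of $w$, and proves the claim.

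Suppose that $t_i>0$. The subtuple $(\mu_j)_{j\in I}$ has codimensions at least $c_j$, so it satisfies the hypothesis of Theorem \ref{thm:balanced} with $t=t_i$. It is therefore $\sigma$-thin at $i$ for all $\sigma<t_i$. By Claim \ref{claim:exchange} and Lemma \ref{lem:local}, so is the full tuple. If $t_i=0$, the full tuple is trivially $0$-thin at $i$. Lemma \ref{lem:product} now gives
\[
\dim\cP^k(X)\ge\sum_{i=0}^kt_i=w\ge\beta_k(X)-(k+2)\varepsilon.
\]
Let $\varepsilon\to0$.
\end{proof}

\section{The balanced case}\label{sec:balanced}

We first extend Theorem \ref{thm:ren} to measures that are irreducible in different subspaces.

\begin{lemma}\label{lem:onestep}
Let $\mu$ and $\nu$ be irreducible in $U$ and $V$ respectively, both of dimension at least $t>0$. Suppose that $U\not\subset V$ or that $\rk V\ge t+2$. Then $\dim\pi_x\nu\ge t$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
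If $U\not\subset V$, then $\mu$-almost every $x$ lies outside $V$. For such $x$ the linear map $\pi_x$ is injective on $V$. It is thus bi-Lipschitz on $\PP(V)$, and $\dim\pi_x\nu=\dim\nu$.

If $U=V$, apply Theorem \ref{thm:ren} in $\PP(V)$. Here $d=\rk V-1$ satisfies $d-1\ge t$.

If $U\subsetneq V$, use the first case with the roles reversed. It gives $\dim\pi_y\mu\ge t$ for $\nu$-almost every $y$. The pair $(\mu_0,\mu_1)=(\nu,\mu)$ is in general position, since the measures have no atoms. We have just seen that it is $\sigma$-thin at $1$ for every $\sigma<t$. Since $\dim\nu\ge t$, Lemma \ref{lem:transfer} shows that it is $\sigma'$-thin at $0$ for every $\sigma'<t$. Letting $\sigma'\to t$ along a sequence gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
We show by induction on $|I|$ that
\begin{equation}\label{eq:induction}
\dim\pi_{W_I}\mu_j\ge t\quad\text{almost surely, whenever }I\subset J\text{ and }j\in J\setminus I.
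\end{equation}
The theorem is the case $I=J\setminus\{j\}$. The case $I=\emptyset$ holds by hypothesis.

Assume \eqref{eq:induction} for $I$, and let $l,j$ be distinct indices outside $I$. Put $Z=W_I$. Almost every $x_I$ has two properties:
\begin{itemize}
\item[(i)] the measures $\mu=\pi_Z\mu_l$ and $\nu=\pi_Z\mu_j$ have dimension at least $t$;
\item[(ii)] $x_I$ extends to a linearly independent tuple $x\in\prod_{i\in J}V_i$ with $c(V_j,W(x))=c_j$.
\end{itemize}
Fix such an $x_I$. The measures $\mu$ and $\nu$ are irreducible in $U=\pi_ZV_l$ and $V=\pi_ZV_j$, because the preimage of a proper subspace under a linear surjection is a proper subspace.

Suppose that $U\subset V$, and take $x$ as in (ii). Then $V\cap\pi_ZW$ contains the two independent vectors $\pi_Zx_l$ and $\pi_Zx_j$. Since $Z\subset W$, we have $c(V,\pi_ZW)=c(V_j,W)=c_j$. Hence
\[
\rk V=\rk(V\cap\pi_ZW)+c_j\ge2+t.
\]
So Lemma \ref{lem:onestep} applies in all cases, and $\dim\pi_u\nu\ge t$ for $\mu$-almost every $u$. By \eqref{eq:compose} and Fubini's theorem, this is \eqref{eq:induction} for $I\cup\{l\}$ and $j$.
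\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
Let $X=\bigcup_aX_a\subset\R^n$ be a countable union, with $X_a$ contained in a flat $V_a$, and suppose that $\cP^k(X)\neq\emptyset$. Then
\[
\dimP\cP^k(X)\le\sup\sum_{j=0}^k\min\{\dimP X_{a_j},\ c(V_{a_j},W)\},
\]
where the supremum runs over indices $a_0,\dots,a_k$ and $k$-planes $W$ spanned by points $x_j\in X_{a_j}$.
\end{prop}

\begin{proof}
Fix $a_0,\dots,a_k$, and abbreviate $X_{a_j}$ and $V_{a_j}$ to $X_j$ and $V_j$. Fix also integers $e_0,\dots,e_k$. Let $\Omega$ be the set of linearly independent $x\in\prod_jX_j$ with $c(V_j,W(x))=e_j$ for all $j$. Packing dimension is countably stable, and $\Omega$ is a separable metric space. It is therefore enough to find, for each $x^*\in\Omega$, a neighborhood of $x^*$ in $\Omega$ whose image under $W$ has packing dimension at most $\sum_j\min\{\dimP X_j,e_j\}$.

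Let $T_j$ be the sum of the line $x_j^*$ and a complement of $V_j\cap W(x^*)$ in $V_j$. Then $\rk T_j=e_j+1$ and $T_j\cap W(x^*)=x_j^*$. For $x\in\Omega$, the subspace $V_j\cap W(x)$ has codimension $e_j$ in $V_j$, so it contains a point $x_j'\in\PP(T_j)$. As $x\to x^*$, every limit point of $x_j'$ lies in $T_j\cap W(x^*)$. Hence $x_j'\to x_j^*$.

If $\dimP X_j\le e_j$, put $y_j=x_j$ and $Y_j=X_j$. Otherwise put $y_j=x_j'$ and $Y_j=\PP(T_j)$. Let $Q$ be a box with $x^*$ in its interior. For $x\in\Omega$ close to $x^*$ we have $y\in Q$. The $y_j$ are then independent points of $W(x)$, so $W(x)=W(y)$. The map $W$ is Lipschitz on $Q$, and packing dimension is subadditive under products. So these planes form a set of packing dimension at most
\[
\sum_j\dimP Y_j=\sum_j\min\{\dimP X_j,e_j\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound was proved in Sections \ref{sec:reduction} and \ref{sec:balanced}. For the upper bound, apply Proposition \ref{prop:upper} to the decomposition in Lemma \ref{lem:cover}.
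\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Each $V_a$ is a carrier with $s_X(V_a)\ge s_a$. So the supremum in the corollary is at most $\beta_k(X)$, which is at most $\dim\cP^k(X)$. By Proposition \ref{prop:upper}, the supremum is also at least $\dimP\cP^k(X)$.
\end{proof}

\section{Removing flats: the product formula and positive measure}\label{sec:nc}

Both remaining theorems start from a greedy choice of measures.

\begin{lemma}\label{lem:greedy}
Let $X\subset\R^n$ be Borel, and let $m-1<s_j<d_j^m(X)$ for $0\le j\le k$. Then there are measures $\mu_0,\dots,\mu_k$ on $X$, with $\dim\mu_j\ge s_j$ and $\mu_j$ irreducible in a flat $V_j$, such that $(V_0,\dots,V_k)$ has surplus $m$.
\end{lemma}

\begin{proof}
Suppose that $\mu_0,\dots,\mu_{j-1}$ have been chosen, where $j\ge0$. Lemma \ref{lem:extend} provides flats $F_a$ with $\dim F_a\ge m$ and $\sum_a(\dim F_a-m+1)\le j$. Hence $\dim(X\setminus\bigcup F_a)>s_j$. Let $\mu_j$ be an irreducible piece of an $s_j$-Frostman measure on $X\setminus\bigcup F_a$, and let $V_j$ be its flat. Then $V_j$ lies in no $F_a$. Also $\dim V_j\ge s_j>m-1$, so $\rk V_j\ge m+1$. By Lemma \ref{lem:extend}, $(V_0,\dots,V_j)$ has surplus $m$.
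\end{proof}

\subsection{\texorpdfstring{Proof of Theorem \ref{thm:lund}}{Proof of the product formula}}

Take measures as in Lemma \ref{lem:greedy}. The $V_j$ are carriers with $s_X(V_j)\ge s_j$. By Lemma \ref{lem:rado}, almost every tuple of samples spans a $k$-plane $W$ with $c(V_j,W)\ge m$ for all $j$. Thus $\cP^k(X)\ne\emptyset$ and $\beta_k(X)\ge\sum_j\min\{s_j,m\}$. Letting $s_j\to d_j^m(X)$ and using Theorem \ref{thm:main} proves the two inequalities.

Now suppose that $\min\{\dim X,n-k\}\le m$. Take any carriers $V_j$ and points $x_j\in V_j$ spanning a $k$-plane $W$. Order them so that the numbers $t_j=\min\{s_X(V_j),c(V_j,W)\}$ are nonincreasing. Since $s_X(V_j)\le\dim X$ and $c(V_j,W)\le n-k$, we have $t_j\le m$. It remains to show that $t_l\le d_l^m(X)$ for each $l$.

Suppose that $t_l>d_l^m(X)$. Then $t_l>m-1$, and there are flats $F_a$ of dimension at least $m$ with
\[
\sum_a(\dim F_a-m+1)\le l,\qquad\dim\Big(X\setminus\bigcup_aF_a\Big)<t_l.
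\]
For $j\le l$ we have $s_X(V_j)\ge t_l$, which forces $V_j$ to lie in some $F_a$. For this $a$,
\[
c(F_a,W)\ge c(V_j,W)\ge t_l>m-1.
\]
So $\rk(F_a\cap W)\le\dim F_a-m+1$, and $F_a$ contains at most that many of the points $x_0,\dots,x_l$. Summing over these $a$ gives $l+1\le l$, a contradiction. \qed

\subsection{\texorpdfstring{Proof of Theorem \ref{thm:measure}}{Proof of positive measure}}

We need thinness at the endpoint exponent. The difficulty is that an intermediate projection may lower the dimension of a measure to exactly $m$, where Theorem \ref{thm:orponen} no longer applies. Only tight sets can cause this, and we handle them by induction.

\begin{prop}\label{prop:endpoint}
Let $m\ge1$ and $\rk E=|J|+m$. For $j\in J$, let $\mu_j$ be irreducible in $V_j\subset E$ with $\dim\mu_j>m$. If $(V_j)_{j\in J}$ has surplus $m$, then $(\mu_j)_{j\in J}$ is $m$-thin at every index.
\end{prop}

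\begin{proof}
We use induction on $|J|$. The hypotheses force $\rk V_j\ge m+2$, so they cannot hold when $|J|=1$. Let $|J|\ge2$. By Lemma \ref{lem:rado}, the tuple is in general position and $c_j\ge m$ for all $j$.

If $S\subset J$ contains no tight set, then $(V_j)_{j\in S}$ has surplus $m+1$. By Lemma \ref{lem:rado}, Theorem \ref{thm:balanced} applies to this subtuple with some $t>m$. Hence
\begin{equation}\label{eq:slack}
\dim\pi_{W_{S\setminus\{i\}}}\mu_i>m\quad\text{almost surely, for every }i\in S.
\end{equation}
Let $T$ be the union of all tight proper subsets of $J$, and fix $i\in J$.

\textbf{Case 1: $i\in T$.} Let $I\subsetneq J$ be a tight set containing $i$. The inductive hypothesis, applied in the space $V_I$, shows that $(\mu_j)_{j\in I}$ is $m$-thin at $i$. Almost surely $c(V_I,W)\ge c_i\ge m$, and hence $\rk(V_I\cap W)\le|I|$. Thus $V_i\cap W\subset V_I\cap W=W_I$, and Lemma \ref{lem:local} applies.

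\textbf{Case 2: $i\notin T$ and $T\ne\emptyset$.} The set $S=J\setminus T$ contains no tight set. Put $Z=W_{S\setminus\{i\}}$, and consider the tuple $(\pi_Z\mu_j)_{j\in T\cup\{i\}}$ on $\PP(Z^\perp)$. Almost surely $\rk Z^\perp=|T|+1+m$. By Case 1 and Lemma \ref{lem:fubini}, this tuple is almost surely $m$-thin at every $j\in T$. By \eqref{eq:slack}, $\dim\pi_Z\mu_i>m$. The last assertion of Lemma \ref{lem:transfer} shows that the projected tuple is $m$-thin at $i$. By Lemma \ref{lem:fubini}, so is the original one.

\textbf{Case 3: $T=\emptyset$.} Choose $j\ne i$, and put $Z=W_{J\setminus\{i,j\}}$. Almost surely $\PP(Z^\perp)$ has dimension $m+1$. Apply \eqref{eq:slack} with $S=J\setminus\{j\}$ and with $S=J\setminus\{i\}$. It shows that $\pi_Z\mu_i$ and $\pi_Z\mu_j$ almost surely have dimension greater than $m$. By Theorem \ref{thm:orponen}, this pair is $m$-thin at $i$. Lemma \ref{lem:fubini} completes the proof.
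\end{proof}

To prove Theorem \ref{thm:measure}, apply Lemma \ref{lem:greedy} with $m<s_0=\dots=s_k<d_k^m(X)$. Since $n+1=(k+1)+m$, Proposition \ref{prop:endpoint} applies in $E=\R^{n+1}$. Lemma \ref{lem:product} gives $\cH^{(k+1)m}(\cP^k(X))>0$, and $(k+1)m$ is the dimension of the manifold $\cA(n,k)$. Finally, an $\mathbf{NC}$ set has $d^1_{n-1}(X)=\dim X$, which gives the statement about hyperplanes. \qed

\appendix

\section{Almost everywhere forms of the radial projection theorems}\label{app}

We first record the results that we quote. The first is the special case of Ren's theorem in which there are no concentrated plates. It is also the input to \cite{BOZ}. For $B\subset X_0\times X_1$, write $B|_x=\{y:(x,y)\in B\}$.

\begin{theorem}[{\cite[Theorem 1.13]{Ren}}]\label{thm:ren-original}
Let $1\le l\le d-1$ be an integer, and let $l-1<\sigma<s\le l$. There are $K_0,\eta>0$ with the following property. Let $\mu,\nu$ be $s$-Frostman measures of mass at most one, supported on compact sets $X_0,X_1\subset B(0,1)\subset\R^d$ at distance at least $1$ from each other. Let $K\ge K_0$ and $0<r_0\le1$. Suppose that the $r_0$-neighborhood of every $l$-plane has $(\mu+\nu)$-measure less than $K^{-1}$. Then there is $B\subset X_0\times X_1$ with $(\mu\times\nu)(B)\le C_1K^{-\eta}$ such that
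\[
\nu(T\setminus B|_x)\le C_2r^\sigma
\]
for every $x\in X_0$ and every $r$-tube $T$ through $x$. The constant $C_1$ is independent of $K$ and $r_0$, and $C_2$ is independent of $x$, $r$ and $T$.
\end{theorem}

\begin{theorem}[\cite{Orponen}]\label{thm:orponen-original}
Let $d\ge2$ and $d-1<s<d$. Let $\nu$ be a compactly supported Radon measure on $\R^d$ with finite $s$-energy. The set of $x$ outside the support of $\nu$ for which the radial projection of $\nu$ from $x$ fails to be absolutely continuous on $S^{d-1}$ has dimension at most $2(d-1)-s$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:ren} and \ref{thm:orponen}]
In both theorems the measures vanish on hyperplanes, so we may work in an affine chart $\R^d$. For fixed $x$, the map $\pi_x$ is the usual radial projection to $S^{d-1}$ followed by a smooth two-to-one covering. The distinction does not affect absolute continuity with respect to Hausdorff measures.

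Let $0<s<\min\{\dim\mu,\dim\nu\}$. The diagonal is $(\mu\times\nu)$-null. By \eqref{eq:density} and inner regularity, almost all pairs are therefore covered by countably many products $X_0\times X_1$ of compact sets with two properties. The measures $\mu|_{X_0}$ and $\nu|_{X_1}$ are $s$-Frostman, and after a similarity the two sets lie in $B(0,1)$ at distance at least $1$. For $\mu$-almost every $x$, the sets $X_1$ whose partner $X_0$ contains $x$ cover $\nu$-almost all of $\R^d$. So to prove that $\pi_x\nu\ll\cH^\sigma$ almost surely, it suffices to show for each product that
\begin{equation}\label{eq:localized}
\pi_x(\nu|_{X_1})\ll\cH^\sigma\qquad\text{for $\mu$-almost every }x\in X_0.
\end{equation}

For Theorem \ref{thm:orponen}, take $s>d-1$ and $\sigma=d-1$. Then $\nu|_{X_1}$ has finite $s'$-energy for some $s'\in(d-1,d)$. The exceptional set in Theorem \ref{thm:orponen-original} has dimension less than $d-1$, so it is $\mu$-null. This proves \eqref{eq:localized}.

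For Theorem \ref{thm:ren}, let $l=\lceil t\rceil$ and take $l-1<\sigma<s<t$. The measure $\mu|_{X_0}+\nu|_{X_1}$ vanishes on every $l$-plane, and the $l$-planes meeting a closed ball form a compact family. So for each integer $K\ge K_0$ there is $r_0$ for which the hypothesis of Theorem \ref{thm:ren-original} holds. Let $B_K$ be the resulting set, which we may enlarge to a Borel set of the same outer measure. For every $x\in X_0$, the restriction of $\nu$ to $X_1\setminus B_K|_x$ projects under $\pi_x$ to a $\sigma$-Frostman measure. Since $\bigcap_KB_K$ is $(\mu\times\nu)$-null, \eqref{eq:localized} follows. Finally, let $\sigma\to t$ along a sequence.
\end{proof}

\end{document}
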